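\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\LL}{\mathbb{L}}
\title{A short elementary proof for the optimal systems of biangular lines related to $\SL(2,\mathbb{F}_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Line packings that meet the second Levenshtein bound are optimal, and few of them are known. For $q=2^{2k+1}\geq 8$, Ganzhinov found such a packing of $q^2-1$ lines in $\mathbb{R}^{q-1}$, with angle set $\{0,\sqrt{2/q}\}$. His proof uses representations of $\SL(2,\Fq)$, Gauss sums, both Hasse--Davenport relations, an integrality argument for an undetermined sign, and a theorem of Carlitz. We prove the same theorem, for the same vectors, without any of these. The proof consists of three short changes of variables, and the only property of character sums it assumes is that a nontrivial character sums to zero. One further computation gives the companion complex family in characteristic three.
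\end{abstract}

\section{Introduction}

The line packing problem is to place a given number of lines through the origin of $\mathbb{R}^n$ or $\mathbb{C}^n$ as far apart as possible. Represent each line of a finite system $\mathcal{L}$ by a unit vector. The numbers $|\langle x,y\rangle|$, taken over representatives $x,y$ of distinct lines, make up the \emph{angle set} $\mathcal{A}_{\mathcal{L}}$, and the largest of them is the \emph{coherence} $\mu_{\mathcal{L}}$. We call $\mathcal{L}$ \emph{biangular} if $|\mathcal{A}_{\mathcal{L}}|=2$, and \emph{optimal} if no system of the same size in the same space has smaller coherence.

Optimality is usually proved by meeting a lower bound. For $M$ lines, with $M>n(n+1)/2$ in $\mathbb{R}^n$ or $M>n^2$ in $\mathbb{C}^n$, the second Levenshtein bound \cite{L,HHM} reads
\begin{equation}\label{Lev}
\mu_{\mathcal{L}}^2\geq\frac{3M-n(n+2)}{(M-n)(n+2)}\ \text{ in }\mathbb{R}^n,
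\qquad
\mu_{\mathcal{L}}^2\geq\frac{2M-n(n+1)}{(M-n)(n+1)}\ \text{ in }\mathbb{C}^n.
\end{equation}
Maximal sets of mutually unbiased bases are the classical examples of equality. Ganzhinov \cite{G} found two further infinite families, a real one for $q=2^{2k+1}$ and a complex one for $q=3^k$. Their lines are spanned by rows of matrices representing $\SL(2,\Fq)$, whose entries involve a Bessel function $J_\pi$ of a finite field.

The real family is the main result of \cite{G}, and the proof given there is the only one we know. It constructs the representations and counts the lines with the help of a fourth moment of $J_\pi$. It then transforms $J_\pi$ into Gauss sums and applies the product and lifting relations of Hasse and Davenport. These determine each Gauss sum only up to sign, and two more lemmas remove the ambiguity. The outcome is a cubic exponential sum, whose values are quoted from Carlitz \cite{C}.

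In this paper the theorem is proved in three steps, each carried out in full.
\begin{enumerate}
\item Completing a square shows that inner products between different bases are values of $J_\pi$, up to phase (Proposition \ref{inner}).
\item The substitution $u=t+t^{-1}$ turns $J_\pi$ into a cubic sum (Lemma \ref{cubic}).
\item Squaring this sum gives $J_\pi(x^3)^2=(1-(-1)^{\Tr(x)})/q$ (Lemma \ref{square}).
\end{enumerate}
The main saving is in the second step, which replaces the whole Gauss sum argument by a few lines and produces no ambiguous sign. The number of lines then needs no separate argument.

Each step has earlier sources. The first is an instance of the group law in the cuspidal representations (see \cite{PS}), and the same square is completed in \cite[Proposition 1]{G}. The second rests on the Dickson polynomial $u^3+u$. Its use for sums over the unit circle comes from work on difference sets and hyper-bent functions \cite{DD,CG,M}. Closest to Lemma \ref{cubic} is Mesnager's evaluation \cite{M} of the sums over the three cosets of the cubes in terms of Kloosterman sums and cubic sums; the lemma is the difference of two of her formulas. We arrange the argument so that Kloosterman sums never appear. An analogous identity for $q\equiv1\pmod 3$ is due to Duke and Iwaniec \cite{DI}. The third step is the usual way of evaluating the exponential sum of a quadratic form. Our contribution is to show that these three computations are all that the theorem requires.

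Section 2 fixes notation. Section 3 defines the line systems and computes their inner products for every $q$. The main theorem is proved in Section 4. Section 5, which is independent of Section 4, treats the complex family.

\section{Preliminaries}

Let $q$ be a power of a prime $p$ and let $\LL$ be the field with $q^2$ elements. For $z\in\LL$ we write
\begin{displaymath}
\sigma(z)=z^q,\qquad N(z)=z\sigma(z),\qquad S(z)=z+\sigma(z).
\end{displaymath}
The \emph{unit circle} $C=\{t\in\LL\mid N(t)=1\}$ is cyclic of order $q+1$, and $\sigma(t)=t^{-1}$ for $t\in C$. The norm $N$ maps $\LL^*$ onto $\Fq^*$. Its fibers, called \emph{circles}, are the cosets of $C$.

Let $\Tr:\Fq\to\mathbb{F}_p$ be the absolute trace and put $\chi(u)=e^{2\pi i\Tr(u)/p}$, so that $\chi(u^p)=\chi(u)$. Throughout, $\pi$ is a nontrivial character of $C$. Since a nontrivial character of a finite abelian group sums to zero,
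\begin{displaymath}
\sum_{t\in C}\pi(t)=0,\qquad \sum_{u\in\Fq}\chi(cu)=0\ \ (c\in\Fq^*),\qquad \sum_{v\in\LL}\chi(S(vw))=0\ \ (w\in\LL^*).
\end{displaymath}
The \emph{Bessel function} of $\pi$ is
\begin{displaymath}
J_\pi(z)=\frac1q\sum_{t\in C}\chi(-S(tz))\pi(t),\qquad z\in\LL.
\end{displaymath}
It satisfies $J_\pi(tz)=\overline{\pi(t)}J_\pi(z)$ for $t\in C$, so $|J_\pi|$ is constant on each circle.

For a finite set $X$, we denote by $H(X)$ the space of functions on $X$ with inner product $\langle f,g\rangle=\sum_{x}f(x)\overline{g(x)}$. The function $\delta_y$ equals $1$ at $y$ and $0$ elsewhere.

\section{Some orthonormal bases related to $\SL(2,\Fq)$}

Fix a set $\theta\subset\LL^*$ containing one point of each circle, so that $|\theta|=q-1$. If $q$ is even, then $N(x)=x^2$ permutes $\Fq^*$, and we take $\theta=\Fq^*$.

\begin{definition}\label{system}
For $a\in\Fq$ and $y\in\theta$ define $\phi_{a,y}\in H(\theta)$ by
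\begin{displaymath}
\phi_{a,y}(x)=\chi(aN(x))J_\pi(xy).
\end{displaymath}
The system $\mathcal{L}_\pi$ consists of the lines spanned by the vectors $\phi_{a,y}$ and $\delta_y$, where $a\in\Fq$ and $y\in\theta$.
\end{definition}

For even $q$ these are exactly the vectors of \cite[Definition 2]{G}. For any $q$, once the coordinate $x$ is labeled by $N(x)$, they are up to phases the rows of the representation matrices in \cite[Section 3]{G}. This is how the system for odd $q$ is described in \cite[Section 5]{G}. The group itself plays no part in what follows.

\begin{proposition}\label{inner}
Let $a,b\in\Fq$, $y,z\in\theta$ and $c=a-b$. Then
\begin{displaymath}
\langle\phi_{a,y},\phi_{b,z}\rangle=
\begin{cases}
\delta_y(z),&\text{if }c=0,\\
-\chi\bigl(-(N(y)+N(z))/c\bigr)\,J_\pi\bigl(-y\sigma(z)/c\bigr),&\text{if }c\neq0.
\end{cases}
\end{displaymath}
\end{proposition}
\begin{proof}
Expand both Bessel functions and substitute $r=s/t$ and $v=tx$:
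\begin{align*}
q^2\langle\phi_{a,y},\phi_{b,z}\rangle
&=\sum_{x\in\theta}\sum_{s,t\in C}\pi(s/t)\,\chi\bigl(cN(x)-S(sxy)+S(txz)\bigr)\\
&=\sum_{r\in C}\pi(r)\sum_{v\in\LL}\chi\bigl(cN(v)+S(v(z-ry))\bigr).
\end{align*}
Here $tx$ runs once over $\LL^*$, and the added term $v=0$ contributes $\sum_r\pi(r)=0$.

If $c=0$, the inner sum vanishes unless $z=ry$, that is, unless $z=y$ and $r=1$. In that case it equals $q^2$.

If $c\neq0$, put $w=z-ry$. We have
\begin{displaymath}
cN(v)+S(vw)=cN\bigl(v+\sigma(w)/c\bigr)-N(w)/c,
\qquad
\sum_{v\in\LL}\chi(cN(v))=1+(q+1)\sum_{u\in\Fq^*}\chi(cu)=-q,
\end{displaymath}
so the inner sum is $-q\chi(-N(w)/c)$. Since $N(w)=N(y)+N(z)-S(ry\sigma(z))$, summing over $r$ gives the stated formula.
\end{proof}

\begin{corollary}\label{reduce}
Let $q>2$ and $0<\mu<1$. If $|J_\pi(w)|\in\{0,\mu\}$ for all $w\in\LL^*$, then $\mathcal{L}_\pi$ consists of $q^2-1$ lines spanning $H(\theta)$, and its angle set is $\{0,\mu\}$.
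\end{corollary}
\begin{proof}
By Proposition \ref{inner}, our vectors form $q+1$ orthonormal bases: one for each $a\in\Fq$, and the standard basis. The inner product of vectors from different bases has modulus $|J_\pi(w)|$ for some $w\in\LL^*$. This follows from the proposition, or from Definition \ref{system} if one of the vectors is a $\delta_y$. As $\mu<1$, the $(q+1)(q-1)$ vectors span distinct lines. The value $0$ occurs within each basis, and $\mu$ occurs because $\phi_{a,y}$ has a nonzero coordinate.
\end{proof}

\section{Real biangular lines related to $\SL(2,\mathbb{F}_{2^{2k+1}})$}

In this section $q=2^{2k+1}$, so that $q\equiv2\pmod3$. Hence cubing permutes $\Fq^*$, while $C$ has characters of order $3$. Let $\pi$ be one of them.

\begin{lemma}\label{cubic}
For all $x\in\Fq^*$,
\begin{displaymath}
qJ_\pi(x)=\sum_{u\in\Fq}\chi\bigl(x(u^3+u)\bigr).
\end{displaymath}
\end{lemma}
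\begin{proof}
The map $t\mapsto t+t^{-1}$ from the disjoint union of $\Fq^*$ and $C$ to $\Fq$ is exactly two-to-one. Indeed, for $u\neq0$ the polynomial $X^2+uX+1$ has two distinct roots, which lie in $\Fq^*$ if it splits and in $C$ otherwise. For $u=0$ its only root is $1$, the only common element of $\Fq^*$ and $C$.

If $u=t+t^{-1}$, then $u^3+u=t^3+t^{-3}$. Writing $g(t)=\chi(x(t+t^{-1}))$, we therefore get
\begin{displaymath}
2\sum_{u\in\Fq}\Bigl(\chi\bigl(x(u^3+u)\bigr)-\chi(xu)\Bigr)
=\sum_{t\in\Fq^*}\bigl(g(t^3)-g(t)\bigr)+\sum_{t\in C}\bigl(g(t^3)-g(t)\bigr).
\end{displaymath}
On the left, $\sum_u\chi(xu)=0$. On the right, the first sum vanishes because cubing permutes $\Fq^*$. An element $t\in C$ has $1+\pi(t)+\pi(t^{-1})$ cube roots in $C$, and $g(t)=g(t^{-1})=\chi(-S(tx))$. So the second sum is $\sum_{t\in C}(\pi(t)+\pi(t^{-1}))g(t)=2qJ_\pi(x)$.
\end{proof}

\begin{lemma}\label{square}
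For all $x\in\Fq^*$ we have $J_\pi(x^3)^2=(1-\chi(x))/q$.
\end{lemma}
\begin{proof}
Lemma \ref{cubic}, with $u$ replaced by $u/x$, gives $qJ_\pi(x^3)=\sum_u\chi(u^3+x^2u)$. Square this sum and call the two variables $u$ and $u+h$. Using $\chi(uh^2)=\chi(u^2h^4)$, we obtain
\begin{displaymath}
q^2J_\pi(x^3)^2=\sum_{h\in\Fq}\chi(h^3+x^2h)\sum_{u\in\Fq}\chi\bigl(u^2(h+h^4)\bigr).
\end{displaymath}
Squaring permutes $\Fq$, so the inner sum is $q$ if $h^4=h$ and $0$ otherwise. Cubing is injective, so $h^4=h$ only for $h=0,1$. The total is $q(1+\chi(1+x^2))=q(1-\chi(x))$, as $\Tr(1)=1$.
\end{proof}

We can now deduce the main theorem of \cite{G}.

\begin{theorem}[{\cite[Theorem 1]{G}}]\label{real}
Let $q=2^{2k+1}$ with $k\geq1$, and let $\pi$ be a character of $C$ of order $3$. Then $\mathcal{L}_\pi$ is a real system of dimension $q-1$ with $q^2-1$ lines, and $\mathcal{A}_{\mathcal{L}_\pi}=\{0,\sqrt{2/q}\}$. It attains the real bound in \eqref{Lev} and is therefore optimal.
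\end{theorem}
\begin{proof}
Every element of $\Fq^*$ is a cube, so Lemma \ref{square} shows that $J_\pi(x)\in\{0,\pm\sqrt{2/q}\}$ for all $x\in\Fq^*$. In particular the vectors $\phi_{a,y}$ are real. Every circle meets $\Fq^*$, so Corollary \ref{reduce} applies with $\mu=\sqrt{2/q}<1$. Finally, for $n=q-1$ and $M=q^2-1$ the real bound in \eqref{Lev} is
\begin{displaymath}
\frac{2(q^2-1)}{(q^2-q)(q+1)}=\frac2q.\qedhere
\end{displaymath}
\end{proof}

\begin{remark}
For $q=2$ the space is one-dimensional, so $k\geq1$ is necessary; this restriction is also made in \cite[Proposition 3]{G}. For $q=8$ one obtains the $63$ lines spanned by the roots of $E_7$, as noted in \cite{G}.
\end{remark}

\begin{remark}
Lemma \ref{square} also locates the zero entries: $\phi_{a,y}(x)\neq0$ if and only if the cube root of $xy$ has absolute trace $1$.
\end{remark}

\section{Complex biangular lines related to $\SL(2,\mathbb{F}_{3^{k}})$}

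Now let $q$ be odd and let $\pi$ be the character of $C$ of order $2$. Let $\eta$ be the quadratic character of $\Fq$, with $\eta(0)=0$. Here we use one more standard fact: $|\sum_{u\in\Fq}\eta(u)\chi(cu)|=\sqrt q$ for $c\in\Fq^*$ \cite[Theorem 5.11]{LN}. The next lemma is known, and is obtained in \cite{G} by quoting the literature, in particular Curtis and Shinoda \cite{CS}. We include a direct proof.

\begin{lemma}\label{odd}
Let $w\in\LL^*$. If $N(w)$ is a nonsquare in $\Fq$, then $J_\pi(w)=0$. If $N(w)=x^2$ with $x\in\Fq^*$, then $|J_\pi(w)|=|\chi(2x)-\chi(-2x)|/\sqrt q$.
\end{lemma}
\begin{proof}
For every $z\in\LL^*$ we have $(\sigma(z)/z)^{(q+1)/2}=N(z)^{(q-1)/2}$, and hence
\begin{equation}\label{eta}
\pi(\sigma(z)/z)=\eta(N(z)).
\end{equation}
If $N(w)$ is a nonsquare, the permutation $t\mapsto\sigma(tw)/w$ of $C$ preserves $S(tw)$ and, by \eqref{eta}, changes the sign of $\pi(t)$. Thus $J_\pi(w)=0$.

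If $N(w)=x^2$, then $|J_\pi(w)|=|J_\pi(x)|$. For $t\in C\setminus\{-1\}$, taking $z=1+t^{-1}$ in \eqref{eta} gives $\pi(t)=\eta(S(t)+2)$. The elements $t\in C$ with $S(t)=u$ are the roots of $X^2-uX+1$ in $C$, and there are $1-\eta(u^2-4)$ of them. So for $u\neq-2$,
\begin{displaymath}
\sum_{t\in C,\ S(t)=u}\pi(t)=\eta(u+2)-\eta(u-2).
\end{displaymath}
Both sides sum to zero over $u\in\Fq$, so the identity holds for $u=-2$ as well. Multiplying by $\chi(-xu)$ and summing over $u$ gives
\begin{displaymath}
qJ_\pi(x)=\bigl(\chi(2x)-\chi(-2x)\bigr)\sum_{u\in\Fq}\eta(u)\chi(-xu),
\end{displaymath}
and the last sum has modulus $\sqrt q$.
\end{proof}

Put $\theta^{\pm}=\{x\in\theta\mid\eta(N(x))=\pm1\}$. Each of these sets has $(q-1)/2$ elements.

\begin{theorem}[{\cite[Theorem 2]{G}}]
Let $q=3^k$ with $k\geq2$, and let $\pi$ be the character of $C$ of order $2$. Then $\mathcal{L}_\pi$ has dimension $q-1$, consists of $q^2-1$ lines, and has angle set $\{0,\sqrt{3/q}\}$. Half of its lines lie in $H(\theta^+)$ and the other half in $H(\theta^-)$. Each half attains the complex bound in \eqref{Lev}.
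\end{theorem}
\begin{proof}
The values of $\chi$ are cube roots of unity, so $|\chi(2x)-\chi(-2x)|\in\{0,\sqrt3\}$. By Lemma \ref{odd}, Corollary \ref{reduce} applies with $\mu=\sqrt{3/q}<1$. The lemma also shows that $\phi_{a,y}$, like $\delta_y$, lies in $H(\theta^{\pm})$ when $y\in\theta^{\pm}$. Each half thus has $M=(q^2-1)/2$ lines in dimension $n=(q-1)/2$, and for these parameters the complex bound in \eqref{Lev} equals $3/q$.
\end{proof}

\end{document}
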